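\documentclass[onecolumn]{IEEEtran}
\usepackage{times,amssymb,amsmath,amsfonts,cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\allowdisplaybreaks

\begin{document}

\title{The Maximum Entropy of Recoverable Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A stationary measure on $q$-ary sequences is $(\epsilon,k,l)$-recoverable if
a block of $k$ symbols has entropy at most $\epsilon$ given any value of the
$l$ symbols on each side of it. Elishco and Barg bounded the largest entropy
of such a measure below by $C_q(k,l)+\epsilon/(2l+k)$, where $C_q(k,l)$ is the
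capacity under exact recovery. We show that the largest entropy equals
$(l+\epsilon)/(k+l)$ for all $k,l$, all $0<\epsilon\le k$, and all
sufficiently large $q$. If $q^{l/(k+l)}$ is an integer, the formula holds for
every $\epsilon\in[0,k]$. For any other alphabet it holds once the permitted
uncertainty exceeds a number of bits that does not depend on $q$, and it fails
below $0.95$ bit. We also give an estimate valid for all parameters, and we
improve the coefficient $1/(2l+k)$ for all $\epsilon$ over large alphabets.
In the last part we find the order of $\frac12-C_q(1,1)$ for every $q$ and
construct $(1,1)$-recoverable systems that improve on truncated de Bruijn
graphs.
\end{abstract}

\section{Introduction}
Suppose that any $k$ consecutive symbols of a sequence must be restored from
the $l$ symbols on either side, and that we agree to be left with $\epsilon$
units of uncertainty about them. How much more information can the sequence
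carry in return? Elishco and Barg \cite{EB} raised this question and gave a
lower bound on the gain. In this paper we find the exact answer for a wide
range of parameters.

Let $Q$ be an alphabet of size $q\ge2$, let $k,l\ge1$, and write
$[m]=\{0,\dots,m-1\}$. Throughout the paper,
$$
n=k+l,\qquad N=2l+k-1 .
$$
A \emph{window} is a word $\alpha w\beta$ of length $N+1$ with
$\alpha,\beta\in Q^l$ and $w\in Q^k$. The pair $(\alpha,\beta)$ is its
\emph{context}. For a process $(X_i)_{i\in\Z}$ with a shift invariant law
$\mu$ we write $X_{[N+1]}=(A,W,B)$ accordingly, and we denote the entropy rate
by $h(\mu)$. Entropies are taken to the base $q$ unless we say otherwise.

\begin{definition}[\cite{EB}]
A shift invariant set $X\subseteq Q^\Z$ is a \textbf{$(k,l)$-recoverable
system} if the windows that occur in it are determined by their contexts. Its
capacity is $\lim_m\frac1m\log_q$ of the number of its subwords of length $m$,
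and $C_q(k,l)$ denotes the largest capacity.

For $0\le\epsilon\le k$, a shift invariant measure $\mu$ is
\textbf{$(\epsilon,k,l)$-recoverable} if
$H_\mu(W\mid A=\alpha,B=\beta)\le\epsilon$ for every context of positive
probability. The largest entropy of such a measure is denoted by
$h_q^*(\epsilon,k,l)$.
\end{definition}

We write $\bar h_q(\epsilon,k,l)$ for the largest entropy under the weaker,
average condition $H_\mu(W\mid A,B)\le\epsilon$. Both maxima exist, because
the conditions are closed and $h$ is upper semicontinuous. The variational
principle \cite{Wal} gives $h_q^*(0,k,l)=C_q(k,l)$.

Recoverable systems were introduced in \cite{EB} as a shift invariant version
of storage codes \cite{Maz}. The main estimate given there for measures is
\begin{equation}\label{eq:EB}
h_q^*(\epsilon,k,l)\ge C_q(k,l)+\frac{\epsilon}{2l+k}.
\end{equation}
The same paper shows that $C_q(l,l)=1/2$ when $q$ is a square and that
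$C_q(k,1)=1/(k+1)$ when $q$ is a $(k+1)$st power, and it bounds $C_q(1,1)$
below for other $q$ by truncating de Bruijn graphs. Later work has addressed
recovery of single symbols without shift invariance \cite{BEGWY} and systems
of maximal independent sets in planar lattices \cite{BKW}. We are not aware of
an earlier improvement of \eqref{eq:EB} or of the de Bruijn bound. For storage
codes on long odd cycles, the effect of the arithmetic of $q$ was determined
in \cite{ARS}.

Our main result is the formula
\begin{equation}\label{eq:main}
h_q^*(\epsilon,k,l)=\frac{l+\epsilon}{k+l}.
\end{equation}
The right-hand side is an easy upper bound (Sec.~\ref{sec:general}), and the
work lies in attaining it (Sec.~\ref{sec:constr}). If $q^{l/(k+l)}$ is an
integer, then \eqref{eq:main} holds for all $\epsilon\in[0,k]$
(Theorem~\ref{th:power}). For every other $q$, primes included, it holds when
$\epsilon\log_2q\ge K$ for an explicit constant $K=K(k,l)$
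(Theorem~\ref{th:main}), and it fails when $\epsilon\log_2q\le0.95$
(Proposition~\ref{prop:fail}). In particular, for each $\epsilon>0$ the
formula is true for all but finitely many $q$. Whenever it is true, we have
\begin{equation}\label{eq:gain}
h_q^*(\epsilon,k,l)\ge C_q(k,l)+\frac{\epsilon}{k+l},
\end{equation}
and for no pair $k,l$ can the coefficient of $\epsilon$ be increased. With no
assumption on the parameters, \eqref{eq:main} is correct up to a term
$O(1+\log_q(k+l))$ in the numerator (Theorem~\ref{th:all}).

Sec.~\ref{sec:small} deals with the values of $\epsilon$ below the threshold.
For large $q$ we replace the coefficient in \eqref{eq:EB} by
$(1-o(1))/(2l+k-1)$, uniformly in $\epsilon$. For the average condition, whose
study is proposed as an open problem in \cite{EB}, we obtain the coefficient
$1/(2l+k-1)$ for every $q$. This constant is optimal when $l=1$.

Sec.~\ref{sec:11} is devoted to exact recovery with $k=l=1$. Writing
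$\|x\|$ for the distance from $x$ to the nearest integer, we show that
$$
\frac12-C_q(1,1)=\Theta\Big(\frac{\|\sqrt q\|}{\sqrt q\,\ln q}\Big),
$$
and we reduce the worst-case asymptotic gap of the constructions in \cite{EB}
by a factor of four. We do not prove \eqref{eq:gain} for all parameters. The
cases left open are listed in Sec.~\ref{sec:concl}. None of our arguments
relies on \eqref{eq:EB}.

\section{General properties of recoverable measures}\label{sec:general}
For a shift invariant measure $\mu$, put $h_j=H_\mu(X_j\mid X_{[j]})$. These
numbers decrease to $h(\mu)$, and the chain rule gives
\begin{equation}\label{eq:chain}
\sum_{j=l}^{N}h_j=H_\mu(B\mid A)+H_\mu(W\mid A,B).
\end{equation}
The next lemma is the entropy version of the bound $C_q(k,l)\le l/n$ in
\cite{EB}.

\begin{lemma}\label{lem:upper}
If $H_\mu(W\mid A,B)\le\epsilon$, then $h(\mu)\le(l+\epsilon)/n$. In the case
of equality, $(A,B)$ is uniformly distributed and $X_{[N+1]}$ is a Markov
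chain with memory $l$.
\end{lemma}
\begin{IEEEproof}
The left side of \eqref{eq:chain} is at least $nh(\mu)$, and the right side is
at most $l+\epsilon$. Equality forces $h_l=\dots=h_N$, which is the Markov
property. It also forces $H_\mu(B\mid A)=l$, so $B$ is uniform and independent
of $A$. Finally, $A$ has the same law as $B$.
\end{IEEEproof}

Thus $h_q^*\le\bar h_q\le(l+\epsilon)/n$, and every case of \eqref{eq:main}
determines $\bar h_q$ as well.

We describe a Markov chain with memory $l$ by its transition matrix $P$ on the
de Bruijn graph with vertex set $Q^l$. Windows $\alpha w\beta$ correspond to
walks of length $n$ from $\alpha$ to $\beta$. The context is uniform precisely
when
\begin{equation}\label{eq:Pn}
P^n=q^{-l}J,
\end{equation}
where $J$ is the all-ones matrix. For small $\epsilon$, a solution of
\eqref{eq:Pn} can be rounded to a zero-one matrix. The trace argument familiar
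from central groupoids \cite{Knu} then restricts $q$.

\begin{proposition}\label{prop:fail}
If $\epsilon\log_2q\le0.95$ and \eqref{eq:main} holds, then $q^{l/n}$ is an
integer.
\end{proposition}
\begin{IEEEproof}
By Lemma~\ref{lem:upper}, a maximizing measure yields a matrix $P$ satisfying
\eqref{eq:Pn}. Define the weight of a walk of length $n$ as $q^l$ times the
product of its transition probabilities. The weights of the walks from
$\alpha$ to $\beta$ form the conditional law of $W$. The binary entropy of
$0.62$ exceeds $0.95$, so one of these walks has weight above $0.62$. Call it
\emph{heavy}. All the others have weight below $0.38$. Since $0.62^2>0.38$ and
weights are at most $1$, we obtain the following rule: if the weights of two
walks have the same product as the weights of two heavy walks, then both are
heavy.

We use the rule twice. First, if two heavy walks visit the same vertex at the
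same time, then exchanging their tails gives heavy walks. Second, the heavy
walks from $\alpha$ to $\beta$ and from $\beta$ to $\alpha$ form a closed walk
of length $2n$, and cutting it anywhere into two halves gives heavy walks.
Hence an edge of a heavy walk occurs at each of the $n$ positions of some
heavy walk.

Let $M$ be the adjacency matrix of the set of such edges. Every walk
$e_1,\dots,e_n$ along these edges is heavy. Indeed, a heavy walk that begins
with $e_1,\dots,e_i$ can exchange tails with one that has $e_{i+1}$ in
position $i+1$, and induction applies. Therefore $M^n=J$. It follows that $M$
has only one nonzero eigenvalue, counted with multiplicity, and so
$(\operatorname{Tr}M)^n=q^l$.
\end{IEEEproof}

\section{Constructions of recoverable measures}\label{sec:constr}
To attain \eqref{eq:main} we need a solution of \eqref{eq:Pn} for which all
$q^{2l}$ conditional entropies are exactly $\epsilon$. We split each symbol
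into $n$ coordinates and place noisy parity checks along the diagonals of the
resulting array. Diagonal interleaving is a standard device for streaming
codes \cite{MS}. The new difficulty is that for general $q$ the coordinates
must range over sets of different sizes.

\subsection{Checks and kernels}
A \emph{check} is a subset of $[n]$. A family of $m$ checks \emph{peels} an
$m$-set $U\subseteq[n]$ if the checks can be ordered as $S^1,\dots,S^m$ and
the elements of $U$ as $u_1,\dots,u_m$ so that
$$
u_i\in S^i\cap U\subseteq\{u_1,\dots,u_i\}\quad\text{for all }i.
$$
In other words, the checks find erased coordinates one at a time. The next
lemma uses a Euclidean recursion of the kind applied to burst erasure codes in
\cite{HT}. We give a proof because we need short checks and peeling at the
same time.

\begin{lemma}\label{lem:checks}
There are checks $S_0,\dots,S_{k-1}$ with
$\{t,t+l\}\subseteq S_t\subseteq t+[l+1]$ that peel every interval $a+[k]$,
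$0\le a\le l$.
\end{lemma}
\begin{IEEEproof}
We use induction on $k+l$. Let $U=a+[k]$. If $k=l$, take $S_t=\{t,t+l\}$.

If $l>k$, let $S'_t\subseteq[l]$ be the checks for $(k,l-k)$ and put
$S_t=S'_t\cup\{t+l\}$. The case $a\le l-k$ is the induction hypothesis. Let
$a=l-k+j$ with $1\le j\le k$. For $t=j,\dots,k-1$, in this order, $S_t$ finds
the coordinate $t+l-k$. After that, $S_t$ finds $t+l$ for each $t<j$.

If $k>l$, use the checks for $(k-l,l)$, which lie in $[k]$, and add
$S_t=\{t,t+l\}$ for $k-l\le t<k$. A new check with $t\ge a+k-l$ finds $t$,
because $t+l\notin U$. What remains of $U\cap[k]$ is $a+[k-l]$, and the old
checks peel it. Finally, each new check with $t<a+k-l$ finds $t+l$.
\end{IEEEproof}

The shape of the checks has one more consequence. For $a\le k$, the first $a$
coordinates are peeled by the first $a$ checks, taken in decreasing order, and
they meet no other check. The same holds for the last $a$ coordinates and the
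last $a$ checks, taken in increasing order.

\begin{definition}
A function $\phi\ge0$ on $[m_1]\times\dots\times[m_s]$ is a
\textbf{$\kappa$-kernel} if, whenever all arguments but one are fixed, the
average of $\phi$ over the remaining argument is $1$ and the average of
$\phi\ln\phi$ is $\kappa$.
\end{definition}

For $0\le\kappa\le\ln m$ there is, by continuity, a function $\chi_\kappa\ge0$
on $\Z_m$ with average $1$ such that $\chi_\kappa\ln\chi_\kappa$ has average
$\kappa$. Then
\begin{equation}\label{eq:cyclic}
\phi(a_1,\dots,a_s)=\chi_\kappa(a_1+\dots+a_s)
\end{equation}
is a $\kappa$-kernel on $\Z_m^s$.

Suppose that some checks peel $U$, and let $G$ be a product of
$\kappa$-kernels, one on the coordinates of each check. Fix the coordinates
outside $U$ and average over $u_m,\dots,u_1$ in turn. Since $u_i$ does not
appear in the checks that precede $S^i$, we obtain
\begin{equation}\label{eq:peel}
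\E\,G=1,\qquad \E\,G\ln G=|U|\kappa .
\end{equation}

A \emph{box} is a set $[m_0]\times\dots\times[m_{n-1}]$, and the numbers $m_s$
are its \emph{sides}.

\begin{proposition}\label{prop:boxes}
Let $Q$ be a disjoint union of boxes. Suppose that a $\kappa$-kernel exists
for every list of at most $l+1$ sides of these boxes, with repetitions
allowed. Then \eqref{eq:main} holds for $\epsilon=k-kn\kappa/\ln q$, and the
maximum is attained by a Markov measure with memory $l$.
\end{proposition}
\begin{IEEEproof}
Fix a kernel for each list of sides. Let $x(0),\dots,x(n-1)$ be the
coordinates of a symbol $x$ in its box, and define
$$
F(x_0,\dots,x_l)=\prod_{t\in[k]}\phi\big((x_{s-t}(s))_{s\in S_t}\big),
$$
where each $\phi$ is the kernel that matches the ranges of its arguments. Let
$P$ assign the value $F(x_0,\dots,x_l)/q$ to the edge $x_0\dots x_l$ of the de
Bruijn graph. For a window $x_0\dots x_N=\alpha w\beta$ put
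$$
G(w)=\prod_{i\in[n]}F(x_i,\dots,x_{i+l}).
$$

Call $(x_{j+s}(s))_s$ the $j$th diagonal. The product $G$ contains one factor
for the check $S_t$ on the $j$th diagonal whenever $0\le j+t<n$. The
coordinate $s$ of this diagonal belongs to $w$ when $l\le j+s<n$. There are
three cases.
\begin{itemize}
\item If $-k<j<0$, these are the last $k+j$ checks and the last $k+j$
coordinates.
\item If $0\le j\le l$, these are all the checks and an interval of $k$
coordinates.
\item If $l<j<n$, these are the first $n-j$ checks and the first $n-j$
coordinates.
\end{itemize}
The other diagonals contribute neither factors nor coordinates of $w$. In each
case the checks peel the coordinates.

Choose $w\in Q^k$ uniformly and condition on the boxes that contain its
symbols. The kernels are then fixed, and the $kn$ coordinates of $w$ are
independent and uniform. Applying \eqref{eq:peel} to each diagonal gives
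$\E G=1$ and $\E G\ln G=kn\kappa$. These values do not depend on the boxes, so
they also hold without the conditioning.

Consequently $P^n(\alpha,\beta)=q^{-n}\sum_wG(w)=q^{-l}$, which is
\eqref{eq:Pn}. In particular $P$ commutes with $J$, so all its row and column
sums equal one number $c\ge0$, and $c^n=1$. Thus $P$ is doubly stochastic. Let
$\mu$ be the stationary Markov measure that it defines. Given any context, $W$
has the law $q^{-k}G$, whose entropy is $k-kn\kappa/\ln q=\epsilon$. Now
\eqref{eq:chain} reads $nh(\mu)=l+\epsilon$.
\end{IEEEproof}

\begin{theorem}\label{th:power}
If $q^{l/(k+l)}$ is an integer, then
$h_q^*(\epsilon,k,l)=\frac{l+\epsilon}{k+l}$ for all $\epsilon\in[0,k]$.
\end{theorem}
\begin{IEEEproof}
Let $d=\gcd(k,l)$. The assumption means that $q=m^{n/d}$ for an integer $m$.
If $d=1$, apply Proposition~\ref{prop:boxes} to the single box $\Z_m^n$ and
the kernels \eqref{eq:cyclic}. As $\kappa$ runs over $[0,\ln m]$, $\epsilon$
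runs over $[0,k]$.

In general, take $d$ independent copies of the process for
$(\epsilon/d,k/d,l/d)$ and place them on the residue classes modulo $d$. The
result is shift invariant and has the same entropy rate $(l+\epsilon)/n$. A
window consists of one window of each copy, so the conditional entropies add
up to $\epsilon$.
\end{IEEEproof}

\begin{remark}{\rm
Together with Proposition~\ref{prop:fail}, this shows that $C_q(k,l)=l/n$ if
and only if $q^{l/n}$ is an integer. For such $q$, \eqref{eq:gain} is an
equality. Note also that $0.95$ cannot be replaced by $1$ in
Proposition~\ref{prop:fail}. For $k=1$ and $q=2m^{l+1}$, appending an
independent fair bit to each symbol of an optimal system on $m^{l+1}$ letters
gives \eqref{eq:main} with $\epsilon\log_2q=1$.}
\end{remark}

\subsection{Arbitrary alphabets}
We now need kernels with unequal sides. We obtain them by averaging a function
on a torus over the cells of a grid. Averaging lowers the mean of
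$\phi\ln\phi$ by an amount that varies from cell to cell. A small common
divisor of the sides lets us restore this amount inside each cell.

\begin{lemma}\label{lem:kernel}
Let $m_i=pg_i$ for $i=1,\dots,s$, where $p\ge2$ and $g_i\ge g\ge1$ are
integers. Then a $\kappa$-kernel on $[m_1]\times\dots\times[m_s]$ exists
whenever $0\le\kappa\le\ln\frac{g}{8s}$.
\end{lemma}
\begin{IEEEproof}
For $b\ge0$ let $\psi$ be the probability density on $\R/\Z$ proportional to
$e^{-b\|z\|}$. If $b>0$, the normalizing integral is at most $2/b$ and the
mean of $\|z\|$ is at most $1/b$. Hence $\int\psi\ln\psi\ge\ln\frac{b}{2e}$.
This integral is continuous in $b$ and vanishes at $b=0$. Since $2e/\ln2<8$,
we can choose $b\le(g/s)\ln2$ so that $\int\psi\ln\psi=\kappa$.

Put $\Psi(z)=\psi(z_1+\dots+z_s)$. For $a\in\prod_i[g_i]$, let $u(a)$ and
$v(a)$ be the averages of $\Psi$ and of $\Psi\ln\Psi$ over the cell
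$\prod_i[a_i/g_i,(a_i+1)/g_i)$. On a cell, $\ln\Psi$ varies by at most
$bs/g\le\ln2$. The number
$$
\gamma(a)=\frac{v(a)}{u(a)}-\ln u(a)
$$
is the cell average of $(\Psi/u)\ln(\Psi/u)$, so $0\le\gamma(a)\le\ln2\le\ln p$.
Identify $[m_i]$ with $[g_i]\times\Z_p$ and define
$$
\phi\big((a_1,c_1),\dots,(a_s,c_s)\big)
=u(a)\,\chi_{\gamma(a)}(c_1+\dots+c_s).
$$
Averaging $\phi$ and $\phi\ln\phi$ over one variable $c_i$ gives $u(a)$ and
$u(a)(\ln u(a)+\gamma(a))=v(a)$. A further average over $a_i$ lets $z_i$ range
over the whole circle. The results are $\int\psi=1$ and
$\int\psi\ln\psi=\kappa$.
\end{IEEEproof}

If $q$ is prime, the sides of the boxes cannot all have a small common
divisor. However, a check involves at most $l+1$ symbols, so it is enough that
any $l+1$ sides have one. Let $p_0,\dots,p_{l+1}$ be the first $l+2$ primes
and let $\Pi$ be their product.

\begin{lemma}\label{lem:split}
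Let $g\ge1$ be an integer and let $q\ge(8\Pi g)^n$. Then $Q$ can be identified
with a disjoint union of boxes in such a way that any $l+1$ sides have a
common prime divisor $p$ and are all at least $pg$.
\end{lemma}
\begin{IEEEproof}
First we show that every integer $T\ge T_*:=2^{n+1}g^n$ is a sum of products
of $n$ integers, each at least $g$. This is clear for $n=1$. For $n>1$ choose
$a\equiv T\pmod g$ with $g\le a<2g$. Then $T=a(g+1)^{n-1}+gT'$ for an integer
$T'\ge2^ng^{n-1}$, and induction applies to $T'$.

Put $M_i=\Pi/p_i$. For $1\le i\le l+1$ choose $T_i$ with
$T_*\le T_i<T_*+p_i^n$ and $M_i^nT_i\equiv q\pmod{p_i^n}$. The number
$q-\sum_{i\ge1}M_i^nT_i$ is divisible by $p_1^n\cdots p_{l+1}^n$, so it equals
$M_0^nT_0$ for an integer $T_0$. For $i\ge1$ we have $M_i^nT_i\le\Pi^nT_*$.
Also $q\ge(l+2)\Pi^nT_*$, because $2(l+2)\le4^n$. Hence $T_0\ge T_*$.

Apply the first paragraph to each $T_i$ in $q=\sum_iM_i^nT_i$. This splits $Q$
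into boxes of $l+2$ classes, where every side in class $i$ is $M_i$ times an
integer not less than $g$. Any $l+1$ sides miss some class $i$, and we take
$p=p_i$.
\end{IEEEproof}

We are ready to prove our main theorem.

\begin{theorem}\label{th:main}
Let $K=k(k+l)\log_2\big(128(l+1)\Pi\big)$. For every $q$ and every $\epsilon$
with $K/\log_2q\le\epsilon\le k$,
$$
h_q^*(\epsilon,k,l)=\frac{l+\epsilon}{k+l}.
$$
\end{theorem}
\begin{IEEEproof}
The assumptions imply $q^{1/n}\ge128(l+1)\Pi$. Therefore
$g=\lfloor q^{1/n}/(8\Pi)\rfloor$ is at least $q^{1/n}/(16\Pi)$. Split $Q$ as
in Lemma~\ref{lem:split} and put $\kappa=(k-\epsilon)\ln q/(kn)$. Then
$$
0\le\kappa\le\ln\frac{q^{1/n}}{128(l+1)\Pi}\le\ln\frac g{8(l+1)}.
$$
Lemma~\ref{lem:kernel} supplies the kernels required by
Proposition~\ref{prop:boxes}.
\end{IEEEproof}

For example, $K<26$ when $k=l=1$. By Proposition~\ref{prop:fail}, the
threshold on $\epsilon$ has the correct order $1/\log q$ for all alphabets not
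covered by Theorem~\ref{th:power}.

\subsection{A bound for all parameters}
When $q$ is small compared with $n$, the symbols cannot be split into $n$
coordinates. We can instead place the checks along the line and pay for
synchronization.

\begin{theorem}\label{th:all}
Let $\rho=\lceil\log_q(2n)\rceil$. For all $q,k,l$ and all $\epsilon\in[0,k]$,
$$
\frac{l+\epsilon-28\rho}{k+l}\le h_q^*(\epsilon,k,l)\le\frac{l+\epsilon}{k+l}.
$$
If $\epsilon\ge\log_qn$, then $28\rho$ can be replaced by $\log_qn$.
\end{theorem}
\begin{IEEEproof}
Let $Q=\Z_q$. Divide $\Z$ into blocks of length $n$ and place the checks of
Lemma~\ref{lem:checks} on each block. An interval of $k$ positions either lies
in a block or consists of a suffix of one block and a prefix of the next. In
both cases it meets exactly $k$ checks. They peel it, and they reach at most
$l$ positions beyond it.

Suppose that $\epsilon'=\epsilon-\log_qn\ge0$, and define $\kappa$ by
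$\epsilon'=k-k\kappa/\ln q$. Fill the blocks independently, with probabilities
proportional to the product of the kernels \eqref{eq:cyclic} on the checks. By
\eqref{eq:peel}, a block has entropy $l+\epsilon'$, and any $k$ consecutive
symbols have entropy $\epsilon'$ given any context. Shift the process by a
uniform element of $[n]$. It becomes stationary, and each conditional law
becomes a mixture of at most $n$ laws of entropy $\epsilon'$. Such a mixture
has entropy at most $\epsilon$. This proves the last assertion.

Since $\log_qn\le\rho$, it remains to show that $C_q(k,l)\ge(l-27\rho)/n$. We
may assume that $l>27\rho$. Divide $[n]$ into intervals with lengths between
$l/4$ and $l/2$, and repeat this division periodically. Begin each interval
with the marker $0^{\rho+1}1\iota1$, where $\iota\in Q^\rho$ encodes the
position of the marker modulo $n$. The other positions carry data. A marker
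has length at most $5\rho<l/4$. So any $l$ consecutive positions contain a
whole marker and meet at most five markers. In particular, they include more
than $l'=l-26\rho$ data positions.

Let $k'+l'$ be the number of data positions in a period. Consider the words of
this length in which each check for $(k',l')$ sums to zero. By peeling a
prefix and a suffix, we see that any $l'$ consecutive coordinates can be
chosen freely and determine the word. Since $l'>\rho$, the fraction of words
that contain $0^\rho$ is at most $nq^{-\rho}\le1/2$. Fill the data positions
of each period with any of the other words, and take all shifts of the
resulting sequences. This system has capacity at least
$(l'-1)/n\ge(l-27\rho)/n$.

Let $\alpha w\beta$ be one of its windows. The word $0^{\rho+1}1$ occurs only
at the start of a marker, so $\alpha$ determines the position of the window
modulo $n$, and with it all the markers. The word $\alpha w$ has exactly
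$k'+l'$ data positions. The first $l'$ of them lie in $\alpha$, and the last
$k'$ are followed by at least $l'$ data positions in $\beta$. By the first
paragraph of the proof, these $k'$ symbols can be recovered, and so can $w$.
\end{IEEEproof}

\begin{remark}{\rm
A loss of order $\rho$ cannot be avoided in general. For $k=q^{2l}$, a
recoverable system has at most $k$ words of length $2l+k$, so $C_q(k,l)=0$ by
the Morse--Hedlund theorem \cite{MH}. The loss at $\epsilon=0$ is then $l$,
while $\rho\le2l+2$.}
\end{remark}

\section{Small values of $\epsilon$}\label{sec:small}
Below the threshold of Theorem~\ref{th:main} we compare the maximum entropy
with $C_q(k,l)$ directly, by splicing independent pieces of an optimal system.
In this section $\mu$ is a $(0,k,l)$-recoverable measure of maximum entropy,
and the numbers $h_j$ refer to $\mu$.

\subsection{Recovery on average}
\begin{theorem}\label{th:avg}
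For all $q,k,l$ and all $\epsilon\in[0,k]$,
$$
\bar h_q(\epsilon,k,l)\ge C_q(k,l)+\frac{\epsilon}{2l+k-1}.
$$
\end{theorem}
\begin{IEEEproof}
Let $Z=(Z_i)$ be independent Bernoulli$(\eta)$ variables, $0<\eta\le1$. Cut
$\Z$ between $i-1$ and $i$ when $Z_i=1$, and fill the segments with
independent words drawn from $\mu$. Let $\nu$ be the law of the resulting
process, and let $V=X_{[N+1]}$.

Let $Y$ be a random variable with $\Pr(Y=a)=\eta(1-\eta)^a$, $a\ge0$. This is
the law of the number of symbols that precede a given position in its segment.
Hence $H(X_j\mid X_{[j]},Z)=\E h_{\min(Y,j)}$, and the entropy rate given $Z$
is $\E h_Y$. We have $h_{\min(a,j)}-h_j\le h_a-h(\mu)$ for all $a$ and $j$.
Summing over $1\le j\le N$ gives
$$
H(V\mid Z)-H_\mu(V)\le N\big(\E h_Y-h(\mu)\big).
$$
Split $Z_1,\dots,Z_{mN}$ into $m$ consecutive groups. The groups are
independent, and the law of $V$ given $Z$ depends only on the first group.
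Therefore $I(X_{[mN+1]};Z)\ge mI(V;Z)$. Letting $m\to\infty$, we find
$$
I(V;Z)\le N\big(h(\nu)-\E h_Y\big).
$$
The sum of the two displayed inequalities is
$H_\nu(V)-H_\mu(V)\le N(h(\nu)-h(\mu))$.

Given $Z$, the context falls into independent parts, each distributed as under
$\mu$. Thus $H_\nu(A,B)\ge H_\mu(A,B)=H_\mu(V)$, and we conclude that
$$
H_\nu(W\mid A,B)\le N\big(h(\nu)-h(\mu)\big).
$$
The left side is continuous in $\eta$, tends to $0$ with $\eta$, and equals
$kh_0$ at $\eta=1$. This proves the claim for $\epsilon\le kh_0$. The case
$\eta=1$ also gives $h_0\ge h(\mu)+kh_0/N$. For $\epsilon>kh_0$ take an i.i.d.
process of entropy $\epsilon/k$. Since $k\le N$, this entropy is at least
$h_0+(\epsilon-kh_0)/N\ge h(\mu)+\epsilon/N$.
\end{IEEEproof}

\subsection{Recovery in every context}
In this subsection $k$ and $l$ are fixed, $q\to\infty$, and entropies in the
proofs are measured in nats. We abbreviate the probability of a word $s$ to
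$\mu(s)$, and we put
$$
\Lambda=\frac ln\ln q,\qquad D=\frac kn\ln q,\qquad
L_j=j\Lambda+\min(j,l)D .
$$
Note that $L_{N+1}=2l\ln q$. Two laws are called \emph{close} if their total
variation distance is $o(1)$. In this case their likelihood ratio tends to $1$
in probability.

\begin{lemma}\label{lem:typical}
Under $\mu$, the law of $(A,B)$ is close to uniform. Moreover,
$-\ln\mu(X_{[j]})-L_j\to0$ in probability for $1\le j\le N$.
\end{lemma}
\begin{IEEEproof}
Theorem~\ref{th:power}, applied to a subalphabet of size
$\lfloor q^{1/n}\rfloor^n$, gives $h(\mu)\ge\Lambda-o(1)$. By
\eqref{eq:chain}, $h_l-h(\mu)=o(1)$ and
$H_\mu(A,B)\ge2H_\mu(B\mid A)\ge2l\ln q-o(1)$. Pinsker's inequality yields the
first claim.

Let $\tilde\mu$ be the Markov measure with memory $l$ that agrees with $\mu$
on words of length $l+1$. On words of any fixed length $m$, the divergence of
$\mu$ from $\tilde\mu$ is $\sum_{j=l}^{m-1}(h_l-h_j)=o(1)$, so the two laws
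are close. Put $g_i=-\ln\mu(X_i\mid X_{i-l},\dots,X_{i-1})$. For fixed
$j\ge l$ we obtain, in probability,
\begin{equation}\label{eq:g}
-\ln\mu(X_{[j]})=l\ln q+g_l+\dots+g_{j-1}+o(1).
\end{equation}
A window has the same probability as its context. Taking $j=N+1$, we see that
any $n$ consecutive $g_i$ sum to $n\Lambda+o(1)$ in probability. Hence
$g_0-g_{2n}\to0$ in probability.

Under $\tilde\mu$, the variables
$g_0,\ (X_{1-l},\dots,X_0),\ (X_{k+1},\dots,X_n),\ g_{2n}$ form a Markov
chain. The middle two form a context, whose law is close to a product. Thus
the law of $(g_0,g_{2n})$ is close to the product of its marginals, under
$\tilde\mu$ and therefore under $\mu$. It follows that $g_0-c_q\to0$ in
probability for some constants $c_q$, and necessarily $c_q=\Lambda+o(1)$. Now
\eqref{eq:g} gives the second claim for $j\ge l$. For $j<l$ it follows from
the first claim.
\end{IEEEproof}

\begin{theorem}\label{th:small}
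Fix $k,l$ and let $q\to\infty$. Uniformly in $\epsilon\in[0,k]$,
$$
h_q^*(\epsilon,k,l)\ge C_q(k,l)+(1-o(1))\frac{\epsilon}{2l+k-1}.
$$
\end{theorem}
\begin{IEEEproof}
We first select the splices to be used. For $1\le i\le N$, let $\sigma_i$ be
the law of a window made of two independent $\mu$-words of lengths $i$ and
$N+1-i$. Let $\sigma$ be the average of these laws. By
Lemma~\ref{lem:typical}, the context is close to uniform under each
$\sigma_i$. By the same lemma, a window $v$ drawn from $\sigma_i$ satisfies,
with probability $1-o(1)$,
$$
\sigma_i(v)=q^{-2l}e^{-d_iD+o(1)},\qquad
d_i=\min(i,l)+\min(N+1-i,l)-l .
$$
Here $1\le d_i\le l$. At most $q^{2l}$ windows have positive
$\mu$-probability, so $\mu(v)=0$ with probability $1-o(1)$. Call a window $v$
with context $c$ \emph{good} if
$$
\mu(v)=0,\qquad \sigma(v)\ge\frac{q^{-2l}e^{-lD}}{2N},\qquad
|q^{2l}\mu(c)-1|\le\theta,\qquad |q^{2l}\sigma(c)-1|\le\theta .
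$$
If $\theta\to0$ slowly enough, good windows have probability $1-o(1)$ under
each $\sigma_i$. A context belongs to at most $4Ne^{lD}$ good windows.

Call a pair $(s,s')$ of words of length $N$ good if
$0<\mu(s),\mu(s')\le2e^{-L_N}$ and all windows of $ss'$ and of $s's$ are good.
This relation is symmetric, and good pairs have probability $a=1-o(1)$ under
$\mu\times\mu$.

Let $0<\eta\le D^{-1/2}$. Form a labeled graph on the $\mu$-words of length
$N$. Each window $v$ with $\mu(v)>0$ gives an ordinary edge of weight $\mu(v)$
from its prefix to its suffix, labeled by its last symbol. For each good pair,
add a new path of $N$ edges from $s$ to $s'$ that spells $s'$, and give each
of its edges the weight $\eta\mu(s)\mu(s')$. By symmetry, the incoming and
outgoing weights agree at every vertex. After division by the total weight
$1+N\eta a$, they define a stationary Markov chain on the edges. Let $\nu$ be
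the law of its label sequence. A window then has the law
\begin{equation}\label{eq:nu}
\frac{\mu+N\eta\sigma'}{1+N\eta a},
\end{equation}
where $\sigma'\le\sigma$ is a measure supported on good windows.

Put $\tau=\eta(\ln(1/\eta)+lD)$. The estimates below are uniform in $\eta$. By
\eqref{eq:nu}, given any context, $W$ differs from the value prescribed by
$\mu$ with probability at most $(1+o(1))N\eta$. In that event it takes one of
at most $4Ne^{lD}$ values. Fano's inequality gives
$$
H_\nu(W\mid A=\alpha,B=\beta)\le(1+o(1))N\tau .
$$

Since good windows do not occur under $\mu$, the first vertex and the labels
of a path determine all but its last $N$ edges. Hence $h(\nu)$ is the entropy
of the chain. From a vertex $s$, an ordinary edge $v$ is taken with
probability at most $\mu(v)/\mu(s)$, and a given new path is taken with
probability at most $2\eta e^{-L_N}$. Therefore
$$
(1+N\eta a)h(\nu)\ge h(\mu)+\eta a\Big(\ln\frac1{2\eta}+L_N\Big).
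$$
As $L_N\ge Nh(\mu)+lD$, this gives $h(\nu)\ge h(\mu)+(1-o(1))\tau$.

When $\eta$ varies, $\tau$ takes every value in $(0,\sqrt D\,]$. For large $q$
this covers all $\epsilon$ with $0<\epsilon\log_2q\le K$. Larger values of
$\epsilon$ are covered by Theorem~\ref{th:main}, because $n\le N$.
\end{IEEEproof}

\section{Capacity of $(1,1)$-recoverable systems}\label{sec:11}
Put $\lambda_q=q^{C_q(1,1)}$, so that $\lambda_q\le\sqrt q$. Let $m$ be the
integer nearest to $\sqrt q$, and let
$$
\xi=\|\sqrt q\|,\qquad r=|q-m^2|\le m .
$$
If $q\ge m^2$, then $\lambda_q\ge m$. If $q<m^2$, the de Bruijn construction
of \cite[Sec.~III]{EB} shows that $\lambda_q$ is at least the positive root of
$(m-\lambda)(\lambda+1)=r$. This root is at least $m-r/m\ge m-2\xi$. In both
cases $\sqrt q-\lambda_q\le\xi$, and the constructions of \cite{EB} leave a
gap of $\xi+o(1)$. We show that the gap is of the right order, and then we
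reduce it.

\subsection{An upper bound}
\begin{theorem}\label{th:gap}
For every $q\ge2$ we have $\xi/11\le\sqrt q-\lambda_q\le\xi$.
\end{theorem}
\begin{IEEEproof}
Only the first inequality remains to be proved. Extend the recovery rule of an
optimal system to a function $f:Q^2\to Q$, and let $\mathcal T$ be the set of
the $q^2$ triples $(u,f(u,w),w)$. Join $(u,v)$ to $(v,w)$ when
$(u,v,w)\in\mathcal T$. This graph has spectral radius $\lambda=\lambda_q$.
Let $x$ and $y$ be nonnegative right and left eigenvectors for $\lambda$, each
with coordinate sum $\lambda^3$.

Put $R_u=\sum_vx(u,v)$. The eigenvalue equation gives $\lambda x(u,v)\le R_v$
and
$$
\lambda R_u=\sum_wx(f(u,w),w)\le\sum_w\frac{R_w}{\lambda}=\lambda^2 .
$$
Hence $R_u\le\lambda$ and $x\le1$. By symmetry, $y\le1$. Therefore
$$
0\le\sum_{(u,v,w)\in\mathcal T}\big(1-y(u,v)\big)\big(1-x(v,w)\big)
=q^2-2\lambda^4+\lambda\langle x,y\rangle .
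$$
For numbers $a,b\in[0,1]$ we have $\|a\|\le a(1-b)+b(1-a)$. It follows that
$$
\sum_u\|R_u\|\le\sum_{u,v}\|x(u,v)\|\le2\lambda^3-2\langle x,y\rangle
\le\frac{2(q^2-\lambda^4)}{\lambda}.
$$
Summing $\|\lambda\|\le\|R_u\|+\lambda-R_u$ over $u$, we get
$q\|\lambda\|\le2(q^2-\lambda^4)/\lambda+\lambda(q-\lambda^2)$. With
$\delta=\sqrt q-\lambda$ and $z=\lambda/\sqrt q$, this reads
$$
\|\lambda\|\le\delta\,(2/z+2+3z+3z^2).
$$
Since $0\le\delta\le\xi\le1/2$, we have $z\in[1/2,1]$. On this interval the
last factor is at most $10$. Thus $\xi\le\|\lambda\|+\delta\le11\delta$.
\end{IEEEproof}

\subsection{A construction with repeated symbols}
In the de Bruijn system the symbols are pairs of letters from $[m]$, and the
symbol between $ab$ and $cd$ is $bc$. If we remove the symbol $bb$, the
contexts $(ab,bd)$ become vacant. We use them to let a symbol occur twice in a
row.

\begin{construction}\label{con:11}{\rm
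Fix $\Gamma\subseteq[m]$ with $|\Gamma|=r$. Let $Q$ consist of the pairs in
$[m]^2$ other than $bb$, $b\in\Gamma$. If $q>m^2$, add the symbols $b{*}$ and
${*}b$ for $b\in\Gamma$. In both cases $|Q|=q$.

We define four kinds of \emph{phrases} starting from a letter $z\in[m]$. In
each of them, every unstarred pair other than $\omega$ must consist of two
different letters.
\begin{enumerate}
\item $(za)$.
\item $(za,ab,\omega,bd)$, where $\omega=bb$ and $b\notin\Gamma$. If $q>m^2$,
we also allow $\omega=b{*}$ when $b\in\Gamma$, $d\notin\Gamma$, and
$\omega={*}b$ when $b,d\in\Gamma$, $a\notin\Gamma$.
\item $(zb,b{*},{*}c,cd)$ with $b,c\in\Gamma$, allowed only if $q>m^2$.
\item $(za,ab,bc,bc,cd)$, where $(a,b,c)$ is a free triple of color $1$ and
$(b,c,d)$ is a free triple of color $0$.
\end{enumerate}
Here a triple $(a,b,d)$ is \emph{free} if rule 2 assigns no symbol $\omega$ to
it. This means $b\in\Gamma$ if $q\le m^2$, and $a,b,d\in\Gamma$ if $q>m^2$. To
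define the colors, label the letters of $\Gamma$ by bits $t(\cdot)$, as evenly
as possible. A triple in $\Gamma^3$ is colored by the majority of
$1-t(a),\,t(b),\,1-t(d)$. Any other free triple has color $1$ if
$a\notin\Gamma$, and color $0$ otherwise.

The system consists of all concatenations in which each phrase starts from the
last letter of the previous one.}
\end{construction}

\begin{theorem}\label{th:11}
As $q\to\infty$,
$$
\sqrt q-\lambda_q\le\xi-4\xi^2+8\xi^3-6\xi^4+O(q^{-1/2})
\le\frac18+O(q^{-1/2}).
$$
\end{theorem}
\begin{IEEEproof}
Every phrase begins and ends with a pair of different letters of $[m]$. Going
through the positions of the four phrases, we see that the symbol between $ab$
and $cd$ is always given by the following rule.
\begin{itemize}
\item If $b,c\in[m]$ and $b\ne c$, it is $bc$.
\item If $b=c\in[m]$ and $(a,b,d)$ is not free, it is the symbol $\omega$ of
rule 2.
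\item If $b=c\in[m]$ and $(a,b,d)$ is free, it is $cd$ for color $1$ and $ab$
for color $0$.
\item If $b={*}$, it is ${*}c$ when $c\in\Gamma$ and $ac$ otherwise.
\item If $c={*}$, it is $b{*}$ when $b\in\Gamma$ and $bd$ otherwise.
\end{itemize}
The case $b=c={*}$ does not occur. So the system is $(1,1)$-recoverable. A
concatenation also determines its phrases: those of kinds 2, 3 and 4 are
located by an isolated symbol $\omega$, by two adjacent starred symbols, and
by a repeated symbol, respectively.

Let $c_j$ be the minimum over $z$ of the number of phrases of length $j$ that
start from $z$. By unique parsing, $\lambda_q$ is at least the positive root
of
\begin{equation}\label{eq:root}
\lambda=c_1+c_4\lambda^{-3}+c_5\lambda^{-4},\qquad c_1=m-1 .
\end{equation}
Put $s=r/m=2\xi+O(1/m)$. For $a,b,c,d\in\Gamma$, the colors required in rule 4
occur in two cases: when $t(b)=1$ and $t(c)=0$, and when $t(b)=t(c)$,
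$t(a)=0$, $t(d)=1$. This accounts for a fraction $\frac14+\frac18=\frac38$ of
the bit patterns. If $q\le m^2$, rule 4 also admits $r^2(m-r)^2$ quadruples
with $a,d\notin\Gamma$, and $r^3(m-r)$ quadruples with exactly one of $a,d$ in
$\Gamma$. Thus, up to errors $O(1/m)$,
$$
\Big(\frac{c_4}{m^3},\frac{c_5}{m^4}\Big)=
\begin{cases}
\big(1-s,\ s^2-s^3+\tfrac38s^4\big)&\text{if }q\le m^2,\\[2pt]
\big(1+s^2-s^3,\ \tfrac38s^4\big)&\text{if }q>m^2.
\end{cases}
$$
The root of \eqref{eq:root} is $m+O(1)$, and so it equals
$m-1+c_4/m^3+c_5/m^4+O(1/m)$. In both cases this is
$\sqrt q-\xi+s^2-s^3+\frac38s^4+O(1/m)$, which gives the first inequality. The
polynomial in $\xi$ has derivative $(1-2\xi)(1-6\xi+12\xi^2)\ge0$ on $[0,1/2]$
and equals $1/8$ at $\xi=1/2$.
\end{IEEEproof}

\begin{remark}{\rm
Coloring triples so that overlapping triples tend to disagree is a known
problem, and the value $3/8$ is not new; see \cite{TW,FRSSY}. Slightly better
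colorings appear in \cite{FRSSY}, and the optimum is determined in \cite{Mos}.
With them, $3/8$ can be replaced by $0.379$ in the above proof.}
\end{remark}

\section{Concluding remarks}\label{sec:concl}
The main question left open is whether \eqref{eq:gain} holds for all
parameters. The remaining cases are those in which $q^{l/(k+l)}$ is not an
integer and $\epsilon\log_2q<K$. In this range Theorem~\ref{th:small} improves
on \eqref{eq:EB} for all large $q$, and for $l=1$ it gives the coefficient in
\eqref{eq:gain} asymptotically. When both $q$ and $\epsilon$ are small, our
improvement of \eqref{eq:EB} in this range applies only to the average
condition.

It would also be of interest to find the least admissible threshold in
Theorem~\ref{th:main}, and to decide whether it must grow with $k$ and $l$.
Finally, Theorems~\ref{th:gap} and~\ref{th:11} suggest that
$\sqrt q-\lambda_q$ may be asymptotically a function of $\|\sqrt q\|$. We do
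not know whether Construction~\ref{con:11}, with an optimal coloring, is
asymptotically best.

\end{document}
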